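\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\d{\,\mathrm{d}}
\def\p{\partial}
\def\dds{\frac{\mathrm{d}}{\mathrm{d}s}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Dirichlet heat kernel beyond the diffusive scale in exterior and other Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the Dirichlet heat kernel of an exterior Lipschitz domain, with vanishing relative error, in the whole range that lies beyond the diffusive scale. Let $\rho$ be the inner distance between two points and $k=\rho/2t$. The kernel equals $k(\pi t)^{-1/2}e^{\rho^2/4t}$ times the Green function of $k^2-\Delta$, up to a factor which tends to $1$ at an explicit rate as $\rho^2/t\to\infty$. The estimate is uniform in time, up to the boundary, and in the shadow of the hole. It also holds in bounded Lipschitz domains and in Lipschitz epigraphs, with no convexity assumption. For large times in exterior domains we obtain a sharper error, and the profile at all superdiffusive scales of solutions whose initial data have bounded support. The main tool is an entropy inequality along the Brownian bridge, valid in every connected open set. In Lipschitz domains it gives the two-sided bound $t\,\p_t\log p_\Omega=\rho^2/4t+O((\rho^2/t)^{1/3})$, where the exponent $1/3$ is optimal.
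\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background and informal description of the results}

Let $\Omega\subset\R^d$, $d\ge2$, be a connected open set. We study the problem
\begin{equation}\label{eq:heat}
\p_tu=\Delta u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega,\qquad u(0,\cdot)=u_0,
\end{equation}
whose solution is $u(t,x)=\int_\Omega p_\Omega(t,x,y)u_0(y)\d y$. The main case for us is that of an exterior domain, the complement of a compact hole. The basic question is to describe the heat kernel $p_\Omega$ in terms of stationary objects, with a small \emph{relative} error, wherever the points $x$ and $y$ may be.

Let $\rho=\rho(x,y)$ be the infimum of the lengths of the curves joining $x$ and $y$ in $\Omega$, and set
\begin{equation}\label{eq:Nk}
N:=\frac{\rho^2}{4t},\qquad k:=\frac{\rho}{2t},\qquad\text{so that}\quad k^2t=N,\quad k\rho=2N.
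\end{equation}
The \emph{diffusive range} is the one in which $N$ stays bounded. There the large-time answer is given by a harmonic function, as recalled below. This paper deals with the remaining range, $N\to\infty$. The relevant stationary object turns out to be the Green function of $\kappa^2-\Delta$,
\[
R_\kappa(x,y):=\int_0^\infty e^{-\kappa^2s}p_\Omega(s,x,y)\d s,
\]
at the single value $\kappa=k$. We write $\Gamma(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for the Gaussian, and $R^0_\kappa(|x-y|)$ for the Green function of $\kappa^2-\Delta$ in $\R^d$.

\paragraph{Bounds for the kernel.}
Two-sided Gaussian bounds are due to Grigor'yan and Saloff-Coste \cite{GS} and Zhang \cite{Z} in exterior domains, and to Gyrya, Lierl and Saloff-Coste \cite{GyS,LS} in inner uniform domains. The constants in the exponent differ on the two sides, so these bounds determine $p_\Omega$ only within a factor $e^{CN}$. Varadhan's formula \cite{V} and the bounds of van den Berg \cite{vdB} give the leading term of $\log p_\Omega$ for short times. Upper and lower bounds which agree up to a constant factor are known for the ball \cite{MS} and for some classes of convex domains \cite{S}.

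Without convexity there is diffraction. Behind a smooth strictly convex obstacle the short-time kernel carries an extra factor of the type $\exp(-ct^{-1/3})$, which depends on the curvature along the geodesic. This goes back to Buslaev \cite{Bu}; see Hsu \cite{Hs} (for Neumann conditions) and Harg\'e \cite{Ha} for rigorous results. One cannot expect an elementary expression for such factors in a general Lipschitz domain.

\paragraph{Asymptotics for the kernel.}
In an exterior domain let $\phi$ be the positive harmonic function which vanishes on $\p\Omega$ and behaves at infinity like $1$ if $d\ge3$, and like $\log|x|$ if $d=2$. Collet, Mart\'inez and San Mart\'in \cite{CMS} proved that for fixed $x,y$ and $t\to\infty$ the quotient $p_\Omega(t,x,y)/\Gamma(t,x-y)$ is equivalent to $\phi(x)\phi(y)$ if $d\ge3$, and to $4\phi(x)\phi(y)/(\log t)^2$ if $d=2$. Uchiyama \cite{U} found the asymptotic form of this quotient for $|x|,|y|=O(t)$. Beyond that range he gave upper and lower bounds for the exterior of a ball, whose exponents do not match in the shadow.

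Our starting point is the work of Ca\~nizo, G\'arriz and Quir\'os \cite{CGQ}. They brought entropy methods to this problem and obtained convergence rates, under a hypothesis on logarithmic Sobolev inequalities. Their error terms are additive and give asymptotic information essentially for $|x-y|\lesssim\sqrt t$. They leave the faster scales open.

\paragraph{Asymptotics for solutions.}
In the diffusive range a localised solution of \eqref{eq:heat} remembers, to leading order, only the conserved quantity $\int_\Omega u_0\phi$; see \cite{CGQ} and the references there. We show that farther out it is described by a family of such quantities, one for each velocity.

\subsection{Main uniform estimates}

\begin{hyp}\label{hyp}
The connected open set $\Omega\subset\R^d$, $d\ge 2$, is one of the following: an exterior domain with nonempty compact Lipschitz boundary; a bounded Lipschitz domain; or the region above the graph of a globally Lipschitz function.
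\end{hyp}

Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on $\Omega$ and may change from line to line. The same applies to the constants implicit in $O(\cdot)$ and in the two-sided comparison $\asymp$. We put $\delta(x):=\dist(x,\p\Omega)$.

\begin{thm}[The kernel beyond the diffusive scale]\label{thm:main}
Assume Hypothesis~\ref{hyp}. For all $t>0$ and $x,y\in\Omega$ such that $N\ge1$,
\begin{equation}\label{eq:main}
p_\Omega(t,x,y)=\frac{k}{\sqrt{\pi t}}\;e^{N}R_k(x,y)\;e^{\mathcal E},
\qquad |\mathcal E|\le C\,\frac{(\log 2N)^2}{N^{1/3}},
\end{equation}
with $N$ and $k$ given by \eqref{eq:Nk}.
\end{thm}

\begin{rem}[Range of the estimate]
The only parameter in the error is $N$. Thus \eqref{eq:main} is an asymptotic formula for large times and $|x-y|\gg\sqrt t$, for a fixed time and $|x-y|\to\infty$, and for $t\to0$. The points may approach the boundary, may be hidden from each other, and may be joined by several geodesics. In all cases the effect of the boundary, diffraction included, is exactly that of one elliptic problem.

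Since $\mathcal E$ is bounded, we also get upper and lower bounds which agree up to a constant factor for all $N\ge1$. For $N\le1$ such bounds are provided by \cite{GyS,LS}. We know of no earlier estimate of this kind in a general nonconvex domain.
\end{rem}

For large times in an exterior domain the Euclidean distance can be used instead of $\rho$, and the error takes a simpler form.

\begin{thm}[Large times]\label{thm:large}
Let $\Omega$ be an exterior domain as in Hypothesis~\ref{hyp}, and write $r=|x-y|$. For $t\ge C$ and $r^2\ge Ct$,
\begin{equation}\label{eq:large}
\frac{p_\Omega(t,x,y)}{\Gamma(t,x-y)}=\frac{R_{r/2t}(x,y)}{R^0_{r/2t}(r)}
\left(1+O\Big(\frac1t+\frac t{r^2}\Big)\right).
\end{equation}
\end{thm}

There is no upper restriction on $|x|$ or $|y|$. The term $1/t$ cannot be improved; see Remark~\ref{rem:sharp}.

To describe solutions in an exterior domain, let $\phi_v$, for $v\in\R^d\setminus\{0\}$, be the solution of
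\[
\Delta\phi_v=|v|^2\phi_v\ \text{ in }\Omega,\qquad \phi_v=0\ \text{ on }\p\Omega,\qquad
\phi_v(y)-e^{v\cdot y}\to0\ \text{ as }|y|\to\infty.
\]
If $B$ is the Brownian motion generated by $\Delta$ and $\sigma$ is its exit time from $\Omega$, then
\begin{equation}\label{eq:phiv}
\phi_v(y)=e^{v\cdot y}-\mathbb E_y\big[e^{v\cdot B_\sigma-|v|^2\sigma};\,\sigma<\infty\big].
\end{equation}
The quantity $e^{-|v|^2t}\int_\Omega u(t)\phi_v$ is conserved by \eqref{eq:heat}. We denote it by $m_v:=\int_\Omega u_0\phi_v$.

\begin{thm}[Profile of solutions]\label{thm:sol}
Let $\Omega$ be an exterior domain as in Hypothesis~\ref{hyp}, and let $0\le u_0\in L^1(\Omega)$ vanish outside the ball $B_\ell$. For $t\ge C$ and $|x|^2\ge Ct$,
\[
u(t,x)=m_{x/2t}\,\Gamma(t,x)\left(1+O\Big(\frac1t+\frac t{|x|^2}\Big)\right).
\]
The constants depend only on $\Omega$ and $\ell$.
\end{thm}

\begin{rem}
If $d\ge3$ then $\phi_v\to\phi$ as $v\to0$, so this profile joins the one in the diffusive range. For $|x|\asymp t$ a limit of this type, without a rate, is in \cite{U}. We do not study the diffusive range here, nor the conjectures of \cite{CGQ} on logarithmic Sobolev constants.
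\end{rem}

\subsection{Strategy and estimates on the time derivative}

If one could apply Laplace's method to the integral defining $R_k$, the result would be \eqref{eq:main}. This requires $e^{\rho^2/4s}p_\Omega(s,x,y)$ to be almost constant in the window $|s-t|\lesssim tN^{-1/2}$. Upper and lower bounds on the kernel do not give this directly, since diffraction leaves an unknown factor as small as $\exp(-cN^{1/3})$. The central estimate of the paper shows that this factor varies slowly.

\begin{thm}[Two-sided estimate on the time derivative]\label{thm:dt}
Assume Hypothesis~\ref{hyp}. Whenever $N\ge1$,
\begin{equation}\label{eq:dt}
\big|\,t\,\p_t\log p_\Omega(t,x,y)-N\,\big|\le CN^{1/3}.
\end{equation}
The exponent $1/3$ cannot be lowered when $\Omega$ is the exterior of a disc.
\end{thm}

This resembles the inequality of Li and Yau \cite{LY}, but it is two-sided and needs no curvature or convexity. What matters for Laplace's method is that $1/3<1/2$.

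The proof is an entropy argument. Instead of comparing a solution with an equilibrium, as in \cite{CGQ}, we follow the law of the Brownian bridge from $x$ to $y$ which stays in $\Omega$. This curve of probability densities has a kinetic action $K$ and an integrated Fisher information $J$. Up to endpoint terms,
\[
K+J=-\log p_\Omega,\qquad K-J=t\,\p_t\log p_\Omega,\qquad K\ge N,\qquad J\ge0.
\]
Hence a lower bound $\log p_\Omega\ge-N-D$ forces $|t\,\p_t\log p_\Omega-N|\le D$.

These identities come from the theory of Schr\"odinger bridges. See \cite{CGP,GLR} for the decomposition of the cost, and \cite{CT} for the relation between its time derivative and the conserved energy. Our contribution is to turn them into a pointwise bound in which the boundary behaviour at $x$ and $y$ cancels, and to use that bound as a Tauberian condition. The exponential weights are those of Davies \cite{D}. The lower bound uses tubes around curves, in the spirit of \cite{vdB}.

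\subsection{Organisation of the paper}

Section~\ref{sec:entropy} contains the entropy inequality. Section~\ref{sec:prelim} recalls the known Gaussian bounds and gives some auxiliary lemmas. Theorem~\ref{thm:dt} is proved in Section~\ref{sec:dt}, and Theorems~\ref{thm:main}, \ref{thm:large} and \ref{thm:sol} in Section~\ref{sec:uniform}. From now on we write $p$ for $p_\Omega$.

\section{Entropy along the bridge}\label{sec:entropy}

Given $t,x,y$ with $N\ge1$, define
\begin{equation}\label{eq:M}
a:=\frac1{4k^2}=\frac t{4N},\qquad M_x:=\int_\Omega p(a,x,z)^2e^{4k\rho(x,z)}\d z,
\end{equation}
and likewise $M_y$. The \emph{defect} of the kernel with respect to Gaussian decay is
\[
D:=\log\frac{\sqrt{M_xM_y}}{p(t,x,y)}-N.
\]
In the full space, for instance, $D=\frac d2\log N+\text{const}$, while $t\,\p_t\log\Gamma-N=-\frac d2$.

\begin{prp}\label{prp:entropy}
In any connected open set $\Omega\subset\R^d$, if $N\ge1$ then
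\[
\big|\,t\,\p_t\log p(t,x,y)-N\,\big|\le4D.
\]
\end{prp}

\begin{proof}
Exhaust $\Omega$ by smooth connected subdomains which are relatively compact in $\Omega$ and contain $x$ and $y$. Their heat kernels increase to $p$, and the time derivatives converge by interior parabolic estimates. It is therefore enough to prove the inequality with $p(t,x,y)$ replaced by the kernel $q(t,x,y)$ of one such subdomain. We keep the quantities $\rho$, $N$, $k$, $M_x$, $M_y$ of $\Omega$. All integrals below are over the subdomain.

\emph{Step 1: three identities.} For $a\le s\le t-a$ let
\[
f_s:=q(s,x,\cdot),\qquad g_s:=q(t-s,\cdot,y),\qquad \pi_s:=\frac{f_sg_s}{q(t,x,y)}.
\]
Then $\pi_s$ is a probability density, $\p_sf=\Delta f$ and $\p_sg=-\Delta g$. The functions $f$ and $g$ are smooth up to the boundary, and by Hopf's lemma both are comparable to the distance to it. This justifies the following integrations by parts.

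By the semigroup property, for every $s$,
\begin{equation}\label{eq:id1}
H:=\p_t\log q(t,x,y)=\frac{\int g\Delta f}{q(t,x,y)}=-\int\pi_s\,\nabla\log f\cdot\nabla\log g.
\end{equation}
Next,
\[
\dds\int fg\log g=\int g\log g\,\Delta f-\int f(1+\log g)\Delta g=\int\frac fg|\nabla g|^2.
\]
Together with the analogous identity for $\int fg\log f$, which has the opposite sign, this gives
\begin{equation}\label{eq:id2}
\dds\int\pi_s\log\frac gf=I(s):=\int\pi_s\big(|\nabla\log f|^2+|\nabla\log g|^2\big).
\end{equation}
Finally, the function $\psi:=\rho(x,\cdot)$ satisfies $|\nabla\psi|\le1$, and
\begin{equation}\label{eq:id3}
\dds\int\pi_s\psi=\int\pi_s\,\nabla\psi\cdot\nabla\log\frac gf.
\end{equation}

\emph{Step 2: two inequalities.} From \eqref{eq:id1}, \eqref{eq:id3} and $|\xi|^2\ge4k\,\xi\cdot\nabla\psi-4k^2$ we get
\begin{align*}
I(s)-2H&=\int\pi_s|\nabla\log\pi_s|^2\ge0,\\
I(s)+2H&=\int\pi_s\Big|\nabla\log\frac gf\Big|^2\ge4k\,\dds\int\pi_s\psi-4k^2.
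\end{align*}
Put $T:=t-2a$ and $\Sigma:=\int_a^{t-a}I(s)\d s$. Put also $e_x:=\int\pi_a\,\rho(x,\cdot)$ and $e_y:=\int\pi_{t-a}\,\rho(\cdot,y)$. Integrating in $s$ and using $\psi\ge\rho(x,y)-\rho(\cdot,y)$,
\begin{equation}\label{eq:two}
4k(\rho-e_x-e_y)-4k^2T-\Sigma\le2TH\le\Sigma.
\end{equation}

\emph{Step 3: the endpoints.} By Jensen's inequality and $q\le p$,
\[
\int\pi_a\log\frac{f_a}{g_a}+4ke_x\le\log\int\pi_a\frac{f_a}{g_a}e^{4k\rho(x,\cdot)}\le\log\frac{M_x}{q(t,x,y)}.
\]
The symmetric inequality holds at $s=t-a$. Adding the two and using \eqref{eq:id2},
\[
\Sigma+4k(e_x+e_y)\le2(N+D).
\]
Since $k\rho=2N$ and $k^2T=N-\frac12$, inequality \eqref{eq:two} becomes
\[
N+1-D\le TH\le N+D.
\]
In particular $D\ge\frac12$. As $t/T=N/(N-\frac12)\le2$, we conclude that
\[
|tH-N|=\frac tT\,\Big|TH-N+\frac12\Big|\le2\Big(D+\frac12\Big)\le4D.\qedhere
\]
\end{proof}

\section{Some preliminary estimates}\label{sec:prelim}

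Hypothesis~\ref{hyp} is assumed in the rest of the paper. The domains it describes are uniform, hence inner uniform, and
\begin{equation}\label{eq:qc}
|x-y|\le\rho(x,y)\le C|x-y|.
\end{equation}

\subsection{Rough estimates for the kernel and the Green function}

Let $T_0:=\infty$ if $\Omega$ is unbounded, and $T_0:=4\sup\rho^2$ if it is bounded. Let $\phi$ be a positive harmonic function vanishing on $\p\Omega$ in the first case, and the first Dirichlet eigenfunction in the second. Set $V(x,r):=\int_{\{\rho(x,\cdot)<r\}}\phi^2$. The following result is proved in \cite[Chapter 5]{GyS} for unbounded inner uniform domains and in \cite{LS} for bounded ones.

\begin{thm}[\cite{GyS,LS}]\label{thm:known}
We have $V(x,2r)\le CV(x,r)$ for all $x\in\Omega$ and $r>0$. For $0<s<T_0$ and $x,y\in\Omega$,
\[
c\,e^{-C\rho^2/s}\le\frac{\sqrt{V(x,\sqrt s)V(y,\sqrt s)}}{\phi(x)\phi(y)}\,p(s,x,y)\le C\,e^{-c\rho^2/s}.
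\]
\end{thm}

We express it in terms of $b_s(x):=\sqrt{p(s,x,x)}$. There is $m>0$ such that, for $0<s\le s'<T_0$,
\begin{gather}
c\,b_s(x)b_s(y)e^{-C\rho^2/s}\le p(s,x,y)\le C\,b_s(x)b_s(y)e^{-c\rho^2/s},\label{eq:G1}\\
b_s(x)\le C(s'/s)^m\,b_{s'}(x).\label{eq:G2}
\end{gather}
In any domain, $b_s$ is nonincreasing in $s$ and $p(s,x,y)\le b_s(x)b_s(y)$. Comparison with $\R^d$ and with a ball shows that
\begin{equation}\label{eq:G3}
b_s\le Cs^{-d/4},\qquad b_s(x)\ge cs^{-d/4}\quad\text{if }\delta(x)\ge\sqrt s.
\end{equation}

\begin{lem}\label{lem:rough}
\begin{enumerate}
\item[\rm(i)] If $N\ge1$, the quantities in \eqref{eq:M} satisfy $M_x\le Cb_a(x)^2$.
\item[\rm(ii)] If $\kappa\rho(x,y)\ge1$ and $b:=b_{1/\kappa^2}$, then
\[
c\,b(x)b(y)e^{-C\kappa\rho}\le\kappa^2R_\kappa(x,y)\le C\,b(x)b(y)e^{-c\kappa\rho}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $4k=2/\sqrt a$. By \eqref{eq:G1} and \eqref{eq:G3}, the integrand in \eqref{eq:M} is at most $Cb_a(x)^2a^{-d/2}e^{-c|x-z|^2/a}$.

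(ii) For every $s>0$ we have $p(s,x,y)\le Cb(x)b(y)e^{-c\rho^2/s}$. For $s\le\kappa^{-2}$ this follows from \eqref{eq:G1}--\eqref{eq:G2}, because the powers of $1/(\kappa^2s)\le\rho^2/s$ are absorbed by the exponential. For larger $s$ we use $b_s\le b$, together with \eqref{eq:G1} if $s\le\rho^2$, and with $p\le b_s(x)b_s(y)$ if $s>\rho^2$. The upper bound follows since $\kappa^2s/2+c\rho^2/s\ge\sqrt{2c}\,\kappa\rho$. For the lower bound, integrate \eqref{eq:G1} over $\rho/\kappa\le s\le2\rho/\kappa$, where $b_s\ge c(\kappa\rho)^{-m}b$.
\end{proof}

We also need Davies' weighted estimate for complex times.

\begin{lem}\label{lem:davies}
Let $\psi$ be bounded with $|\nabla\psi|\le1$ in $\Omega$. For $\kappa\ge0$, $\Re\zeta>0$ and $f\in L^2(\Omega)$, the Dirichlet semigroup satisfies
\[
\|e^{\kappa\psi}e^{\zeta\Delta}f\|_2\le\exp\Big(\frac{\kappa^2}{\Re(1/\zeta)}\Big)\|e^{\kappa\psi}f\|_2.
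\]
\end{lem}

\begin{proof}
Let $\theta=\arg\zeta$ and $U(s)=\exp(se^{i\theta}\Delta)f$. Then
\[
\frac12\dds\|e^{\kappa\psi}U\|_2^2\le-\cos\theta\,\|e^{\kappa\psi}\nabla U\|_2^2+2\kappa\|e^{\kappa\psi}\nabla U\|_2\|e^{\kappa\psi}U\|_2\le\frac{\kappa^2}{\cos\theta}\|e^{\kappa\psi}U\|_2^2.
\]
Integrate up to $s=|\zeta|$.
\end{proof}

\subsection{Curves and tubes}

\begin{lem}[Moving a curve away from the boundary]\label{lem:curve}
There is $w_0>0$, with $w_0=\infty$ if $\Omega$ is unbounded, such that the following holds. For $x,y\in\Omega$ and $0<w<w_0$ there is a curve in $\{z\in\Omega:\delta(z)\ge2w\}$, of length at most $\rho(x,y)+Cw$, whose endpoints $x',y'$ satisfy $\rho(x,x')+\rho(y,y')\le Cw$.
\end{lem}

\begin{proof}
Take a curve $\gamma$ from $x$ to $y$ in $\Omega$ of length at most $\rho+\min\{w,1\}$. In an epigraph it is enough to translate $\gamma$ upwards by $Cw$.

Suppose that $\p\Omega$ is compact. Cover it with finitely many balls $B_j$ such that, in the doubled ball, $\Omega$ is the region above a Lipschitz graph in a direction $e_j$. Take nonnegative $\chi_j\in C_c^\infty(B_j)$ whose sum is $1$ near $\p\Omega$, and let $X=\sum_j\chi_je_j$. There are $c_0,\varepsilon_0>0$ such that
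\[
z+\varepsilon X(z)\in\Omega,\qquad\delta(z+\varepsilon X(z))\ge c_0\varepsilon\qquad\text{for }z\in\Omega,\ 0<\varepsilon\le\varepsilon_0.
\]
Near the boundary, one sees this by making the displacements $\varepsilon\chi_j(z)e_j$ one after the other, leaving the largest for the end. Away from the boundary it is clear.

The set $\Omega\cap\operatorname{supp}X$ has finite inner diameter. Since $\gamma$ is almost minimising, its length between the first and last visits to this set is at most $C$. So for small $w$ the curve $\gamma+\varepsilon X(\gamma)$, with $\varepsilon=2w/c_0$, has the required properties.

It remains to consider an exterior domain and $w\ge c$. Let the hole be contained in $B_\ell$, and note that $\ell+2w\le Cw$. Choose $x',y'$ outside $B_{\ell+2w}$, at inner distance at most $Cw$ from $x,y$. Join them by a segment, and replace its part inside this ball by an arc on the sphere.
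\end{proof}

\begin{lem}[Tubes]\label{lem:tube}
If $\xi$ and $\eta$ are joined by a curve of length $L$ in $\{z\in\Omega:\delta(z)\ge w\}$, then for all $s>0$
\[
p(s,\xi,\eta)\ge c\,w^{-d}\exp\Big(-\frac{L^2}{4s}-\frac{Cs}{w^2}\Big).
\]
\end{lem}

\begin{proof}
Parametrise the curve on $[0,s]$ with constant speed, and write it as the affine path from $\xi$ to $\eta$ plus a function $h$ which vanishes at both ends. Then $\int_0^s|h'|^2=(L^2-|\xi-\eta|^2)/s$. Let $\beta$ be the bridge from $0$ to $0$ in time $s$ of the Brownian motion generated by $\Delta$. The Cameron--Martin formula, Jensen's inequality and the symmetry $\beta\mapsto-\beta$ give
\[
\mathbb P(\|\beta-h\|_\infty<w)\ge e^{-\frac14\int_0^s|h'|^2}\,\mathbb P(\|\beta\|_\infty<w).
\]
Therefore
\[
p(s,\xi,\eta)\ge\Gamma(s,\xi-\eta)\,\mathbb P(\|\beta-h\|_\infty<w)\ge e^{-L^2/4s}\,p_{B_w}(s,0,0).
\]
The last kernel is bounded below by the first term of its eigenfunction expansion.
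\end{proof}

\section{Estimates on the time derivatives}\label{sec:dt}

In this section and the next we write
\[
\Lambda:=N^{1/3},\qquad A(s):=e^{\rho^2/4s}\,p(s,x,y).
\]
``Large $N$'' means $N\ge N_0$, for a constant $N_0$ which depends only on $\Omega$.

\subsection{The first derivative}

\begin{prp}\label{prp:lower}
If $N\ge1$ then $A(t)\ge b_a(x)b_a(y)e^{-C\Lambda}$. Consequently $D\le C\Lambda$.
\end{prp}

\begin{proof}
For bounded $N$ the first claim follows from \eqref{eq:G1}--\eqref{eq:G2}, since $t=4Na$. For large $N$ choose
\[
w:=\frac\Lambda k,\qquad\tau:=\frac\Lambda{k^2},\qquad\text{so that}\quad
\frac t{w^2}=\frac{w^2}\tau=\Lambda,\qquad\frac\tau t=\frac{2w}\rho=\frac\Lambda N.
\]
If $\Omega$ is bounded, the last relation shows that $w<w_0$. Take the curve given by Lemma~\ref{lem:curve}. Any $\xi\in B_w(x')$ and $\eta\in B_w(y')$ are joined in $\{\delta\ge w\}$ by a curve of length at most $\rho+Cw$. Since
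\[
\frac{(\rho+Cw)^2}{4(t-2\tau)}\le N\,\frac{(1+C\Lambda/N)^2}{1-2\Lambda/N}\le N+C\Lambda,
\]
Lemma~\ref{lem:tube} gives
\[
p(t-2\tau,\xi,\eta)\ge w^{-d}e^{-N-C\Lambda}.
\]
We also have $\rho(x,\xi)\le Cw$, $\delta(\xi)\ge w\ge\sqrt\tau$ and $\tau=4\Lambda a$. Hence \eqref{eq:G1}--\eqref{eq:G3} give
\[
p(\tau,x,\xi)\ge b_a(x)\,\tau^{-d/4}e^{-C\Lambda},
\]
and the same holds for $p(\tau,\eta,y)$ with $b_a(y)$. Multiplying the three bounds and integrating in $\xi$ and $\eta$,
\[
p(t,x,y)\ge b_a(x)b_a(y)\,w^d\tau^{-d/2}e^{-N-C\Lambda}.
\]
This proves the first claim, since $w^2\ge\tau$. The second follows from Lemma~\ref{lem:rough}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dt}]
Propositions~\ref{prp:entropy} and \ref{prp:lower} give \eqref{eq:dt}. For later use we rewrite it as
\begin{equation}\label{eq:A1}
|sA'(s)|\le C\Big(\frac{\rho^2}{4s}\Big)^{1/3}A(s)\qquad\text{for }0<s\le s_0:=\frac{\rho^2}4.
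\end{equation}

To see that the exponent is optimal, take $\Omega=\{z\in\R^2:|z|>1\}$, a small $t$, and the points $x=(1+t,0)$, $y=(0,1+t)$. Then $\rho=\frac\pi2+O(t)$ and $k\asymp1/t$. The function $\psi(z)=|\arg z|\in[0,\pi]$ has $|\nabla\psi|=1/|z|$. So $U=e^{k\psi}e^{s\Delta}f$ satisfies, for real $f\in L^2(\Omega)$,
\[
\frac12\dds\|U\|_2^2=k^2\|U\|_2^2-\int_\Omega\Big(|\nabla U|^2+k^2\big(1-|z|^{-2}\big)U^2\Big)\le(k^2-ck^{4/3})\|U\|_2^2.
\]
Here we used Poincar\'e's inequality in the layer $|z|<1+k^{-2/3}$, and the bound $k^2(1-|z|^{-2})\ge ck^{4/3}$ outside it. Apply this to $f=p(a,x,\cdot)$ on a time interval of length $t-2a$, and pair the result with $p(a,\cdot,y)$. Since $\frac\pi2-\rho(\cdot,y)\le\psi\le\rho(x,\cdot)$,
\[
p(t,x,y)\le\sqrt{M_xM_y}\,\exp\Big(-\frac{\pi k}2+k^2t-ck^{4/3}t\Big).
\]
Now $\pi k/2=2N+O(1)$ and $M_x,M_y\le Ck^2$, so $\log A(t)\le-ct^{-1/3}+C\log(1/t)$.

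On the other hand $\delta(x)=\delta(y)=t$, and \eqref{eq:G1}--\eqref{eq:G3} give $\log A(s_0)\ge-C\log(1/t)$. If \eqref{eq:A1} held with an exponent $\gamma\in(0,1/3)$, integration from $t$ to $s_0$ would yield $\log A(t)\ge-Ct^{-\gamma}$. This is a contradiction for small $t$.
\end{proof}

\subsection{The second derivative}

Estimate \eqref{eq:A1} already gives Theorem~\ref{thm:main} with an error $O(N^{-1/6})$. The next lemma lets us use the symmetry in Laplace's method, which nearly doubles the exponent.

\begin{lem}\label{lem:A2}
For large $N$ we have $|t^2A''(t)|\le C(\Lambda\log N)^2A(t)$.
\end{lem}

\begin{proof}
For $|\zeta-t|\le t/4$ put $\zeta'=\zeta-2a$, so that $\Re\zeta'\ge t/2$. The formula
\[
p(\zeta,x,y)=\int_\Omega p(a,\cdot,y)\,e^{\zeta'\Delta}p(a,x,\cdot)
\]
extends $p$, and hence $A$, holomorphically to this disc. We use Lemma~\ref{lem:davies} with $\psi=\min\{\rho(x,\cdot),\rho(x,y)\}$ and $\kappa=\frac\rho2\Re(1/\zeta')\le2k$. Since $\psi\ge\rho(x,y)-\rho(\cdot,y)$,
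\[
|p(\zeta,x,y)|\le\sqrt{M_xM_y}\,\exp\Big(-\frac{\rho^2}4\Re\frac1{\zeta'}\Big).
\]
Moreover $\rho^2|1/\zeta'-1/\zeta|\le C$. By Proposition~\ref{prp:lower} it follows that $|A(\zeta)|\le e^{C\Lambda}A(t)$.

Thus the subharmonic function $h(\sigma)=\log|A(t+t\sigma)/A(t)|$ is at most $C\Lambda$ for $|\sigma|\le1/4$. By \eqref{eq:A1} it is at most $C\Lambda|\sigma|$ on the real diameter. In the upper half-disc write $z=-i\sigma=|\sigma|e^{i\alpha}$, with $|\alpha|\le\pi/2$. The harmonic function
\[
\Re(-z\log z)=|\sigma|\Big(\cos\alpha\,\log\frac1{|\sigma|}+\alpha\sin\alpha\Big)
\]
is at least $|\sigma|$ there. By the maximum principle, and by conjugation in the lower half-disc,
\[
h(\sigma)\le C\Lambda|\sigma|\log\frac1{|\sigma|}\qquad\text{for }|\sigma|\le\frac14.
\]
In particular $|A(\zeta)|\le CA(t)$ for $|\zeta-t|\le t/(\Lambda\log N)$. Cauchy's estimate ends the proof.
\end{proof}

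\section{Uniform estimates}\label{sec:uniform}

\subsection{The kernel for all times}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For bounded $N\ge1$, Lemma~\ref{lem:rough}(ii) and \eqref{eq:G1}--\eqref{eq:G2} give $R_k(x,y)\asymp t\,p(t,x,y)$. This is the claim, since $k/\sqrt t=\sqrt N/t$.

Let $N$ be large. We split the integral defining $R_k$ at $s_0=Nt$, and set $s=te^\theta$ in the first part:
\begin{equation}\label{eq:laplace}
R_k(x,y)=te^{-2N}A(t)\int_{-\infty}^{\log N}e^{-2N(\cosh\theta-1)}F(\theta)\d\theta+\int_{s_0}^\infty e^{-k^2s}p(s,x,y)\d s,
\end{equation}
where $F(\theta):=e^\theta A(te^\theta)/A(t)$.

For $|\theta|\le1$, estimate \eqref{eq:A1} and Lemma~\ref{lem:A2}, applied at the time $te^\theta$, give
\[
F(\theta)\le e^{C\Lambda|\theta|},\qquad|F''(\theta)|\le C(\Lambda\log N)^2e^{C\Lambda|\theta|}.
\]
We expand $F$ at $0$, where $F(0)=1$. The linear term has zero integral on $[-1,1]$. For the remainder we use
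\[
2N(\cosh\theta-1)-C\Lambda|\theta|\ge\frac N2\theta^2-\frac{C\Lambda^2}N\ge\frac N2\theta^2-C.
\]
This yields
\[
\int_{-1}^1e^{-2N(\cosh\theta-1)}F(\theta)\d\theta=\sqrt{\frac\pi N}\left(1+O\Big(\frac{(\Lambda\log N)^2}N\Big)\right).
\]

For $|\theta|\ge1$ with $\theta\le\log N$, integration of \eqref{eq:A1} gives $\log F(\theta)\le C\Lambda e^{|\theta|/3}$. Since $2N(\cosh\theta-1)\ge Ne^{|\theta|}/3$ there, this part of the integral in $\theta$ is $O(e^{-cN})$.

For $s\ge s_0$, by \eqref{eq:G1} and \eqref{eq:A1},
\[
p(s,x,y)\le b_{s_0}(x)b_{s_0}(y)\le CA(s_0)\le e^{C\Lambda}A(t).
\]
So the last term in \eqref{eq:laplace} is at most $te^{-N^2+C\Lambda}A(t)$, which is negligible too. Since $t/\sqrt N=\sqrt t/k$ and $A(t)=e^Np(t,x,y)$, we have proved that
\[
R_k(x,y)=\frac{\sqrt{\pi t}}k\,e^{-N}p(t,x,y)\left(1+O\Big(\frac{(\log N)^2}{N^{1/3}}\Big)\right).\qedhere
\]
\end{proof}

\subsection{The kernel for large times}

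From here on $\Omega$ is an exterior domain whose complement lies in $B_\ell$. The idea is that two balls centred at $x$ and $y$ and contained in $\Omega$ cover almost all of the distance between these points. The mean value property then makes almost all the dependence of $R_\kappa$ on $\kappa$ explicit.

Let $\mathcal I(z)$ be the average of $e^{z\omega_1}$ over $\omega\in S^{d-1}$. If $\Delta U=\kappa^2U$ near a closed ball of radius $L$, the average of $U$ over its boundary is $\mathcal I(\kappa L)$ times the value at the centre. The function $\mathcal I$ is a multiple of $z^{1-d/2}I_{d/2-1}(z)$, with $I_\nu$ the modified Bessel function, and all its zeros are imaginary. The classical Bessel asymptotics give
\begin{gather}
|\mathcal I(z)|\asymp e^{\Re z}(1+|z|)^{-\frac{d-1}2}\qquad\text{for }|\arg z|\le\frac\pi4,\label{eq:I}\\
R_\kappa^0(r)\asymp\kappa^{d-2}(\kappa r)^{-\frac{d-1}2}e^{-\kappa r}\qquad\text{for }\kappa r\ge c.\label{eq:R0}
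\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:large}]
In this proof $k:=r/2t$ and $N:=k^2t$. The Bessel asymptotics also give $\Gamma(t,x-y)=k(\pi t)^{-1/2}e^NR_k^0(r)(1+O(1/N))$. It is therefore enough to show that
\begin{equation}\label{eq:large2}
p(t,x,y)=\frac k{\sqrt{\pi t}}\,e^NR_k(x,y)\left(1+O\Big(\frac1t+\frac1N\Big)\right).
\end{equation}

\emph{Step 1: two balls.} Let $g:=2\ell+4/k$. If $t$ and $N$ are large then $g\le r/2$. Since $\delta(x)+\delta(y)\ge r-2\ell$, we can choose radii
\[
0\le L_x\le(\delta(x)-1/k)_+,\qquad0\le L_y\le(\delta(y)-1/k)_+,\qquad L_x+L_y=r-g.
\]
Let $\langle\cdot\rangle$ denote the average over $(\xi,\eta)\in\p B_{L_x}(x)\times\p B_{L_y}(y)$, a sphere of radius zero being a point. For $|\arg\kappa|<\pi/4$,
\begin{equation}\label{eq:mean}
\mathcal I(\kappa L_x)\,\mathcal I(\kappa L_y)\,R_\kappa(x,y)=\mathcal M(\kappa^2),\qquad
\mathcal M(z):=\int_0^\infty e^{-zs}\langle p(s,\xi,\eta)\rangle\d s.
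\end{equation}
We claim that
\begin{equation}\label{eq:doubling}
\mathcal M(k^2/2)\le e^{C(1+k)}\mathcal M(k^2).
\end{equation}
By \eqref{eq:G3}, $b_{1/k^2}$ is comparable to a constant on each of the two spheres. Also $k|\xi-\eta|\ge4$. Lemma~\ref{lem:rough}(ii), \eqref{eq:qc} and \eqref{eq:R0} then give a number $\beta>0$, independent of $\xi$ and $\eta$, and constants $c_1,C_1>0$, such that
\[
R_{k/\sqrt2}(\xi,\eta)\le C\beta R^0_{c_1k}(|\xi-\eta|),\qquad R_k(\xi,\eta)\ge c\beta R^0_{C_1k}(|\xi-\eta|).
\]
The mean value property applies to $R^0_\kappa$ as well. For $\kappa=c_1k$ and $\kappa=C_1k$ it gives
\[
\langle R^0_\kappa\rangle=\mathcal I(\kappa L_x)\mathcal I(\kappa L_y)R^0_\kappa(r)\asymp e^{-\kappa g}\,k^{d-2}\big[(1+kL_x)(1+kL_y)\,kr\big]^{-\frac{d-1}2}.
\]
This proves \eqref{eq:doubling}, because $kg\le C(1+k)$.

\emph{Step 2: complex values of $\kappa$.} Set $Q(\kappa):=\kappa e^{\kappa r}R_\kappa(x,y)$. By \eqref{eq:I} and \eqref{eq:mean},
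\begin{equation}\label{eq:Q}
|Q(\kappa)|\asymp|\kappa|\,e^{g\Re\kappa}\,|\mathcal M(\kappa^2)|\,\big[(1+|\kappa|L_x)(1+|\kappa|L_y)\big]^{\frac{d-1}2},
\end{equation}
and $|\mathcal M(\kappa^2)|\le\mathcal M(\Re\kappa^2)$ since $p\ge0$.

Let $\varepsilon:=k/(8(1+k))$. If $|\kappa-k|\le\varepsilon$ then $\Re\kappa^2\ge k^2\big(1-\frac1{2(1+k)}\big)$. The function $\mathcal M$ is decreasing and logarithmically convex, so \eqref{eq:doubling} implies $\mathcal M(\Re\kappa^2)\le C\mathcal M(k^2)$. As $\varepsilon g\le C$, we get
\begin{equation}\label{eq:disc}
|Q(\kappa)|\le CQ(k)\qquad\text{for }|\kappa-k|\le\varepsilon.
\end{equation}

Now consider the branch $\mathcal C$ of the hyperbola $\Re\kappa^2=k^2$ given by
\[
\kappa=k+\mu+i\theta,\qquad\theta\in\R,\qquad\mu=\sqrt{k^2+\theta^2}-k\ge\tfrac13\min\{\theta^2/k,|\theta|\}.
\]
On $\mathcal C$, \eqref{eq:Q} gives $|Q(\kappa)|\le CQ(k)|\kappa/k|^de^{g\mu}$. We use this bound for $|\kappa-k|\ge\varepsilon/2$, and Cauchy's estimates with \eqref{eq:disc} otherwise. On all of $\mathcal C$ we obtain
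\begin{equation}\label{eq:taylor}
|Q(\kappa)-Q(k)-Q'(k)(\kappa-k)|\le CQ(k)\,\frac{\theta^2}{\varepsilon^2}\Big(1+\frac{|\theta|}k\Big)^de^{r\mu/2}.
\end{equation}

\emph{Step 3: inversion.} We invert the Laplace transform on the line $\Re z=k^2$ and substitute $z=\kappa^2$:
\[
p(t,x,y)=\frac{e^{-N}}{\pi i}\int_{\mathcal C}e^{t(\kappa-k)^2}Q(\kappa)\d\kappa.
\]
The integral converges absolutely, since $|e^{t(\kappa-k)^2}|=e^{-r\mu}$ on $\mathcal C$. By Cauchy's theorem,
\[
\int_{\mathcal C}e^{t(\kappa-k)^2}\d\kappa=i\sqrt{\pi/t},\qquad\int_{\mathcal C}(\kappa-k)e^{t(\kappa-k)^2}\d\kappa=0.
\]
The remainder in \eqref{eq:taylor} contributes to the integral at most
\[
\frac{CQ(k)}{\varepsilon^2}\int_\R\theta^2\Big(1+\frac{|\theta|}k\Big)^de^{-\frac t3\min\{\theta^2,k|\theta|\}}\d\theta\le\frac{CQ(k)}{\varepsilon^2t^{3/2}},
\]
where we used $k\sqrt t\ge1$. Finally $Q(k)=ke^{2N}R_k(x,y)$ and $1/(\varepsilon^2t)\le C(1/t+1/N)$. This proves \eqref{eq:large2}.
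\end{proof}

\begin{rem}[Sharpness]\label{rem:sharp}
Fix $t$ and $x$, and let $y\to\infty$ along a ray from $x$ which meets the interior of the hole. Then $\rho-r$ stays between two positive constants. With $k=r/2t$, apply Theorem~\ref{thm:main} at the time $t'=\rho/2k=t\rho/r$. By \eqref{eq:A1} we have $A(t')/A(t)\to1$, and hence
\[
p(t,x,y)=\frac k{\sqrt{\pi t}}\,e^{r^2/4t}R_k(x,y)\;e^{-(\rho-r)^2/4t}\,(1+o(1)).
\]
So the error in \eqref{eq:large} is exactly of order $1/t$ in this part of the shadow.
\end{rem}

\subsection{Solutions for large times}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
We enlarge $\ell$ so that $B_\ell$ contains the hole, and let the constants depend on $\ell$. Put $v=x/2t$, $k=|v|$ and $e=x/|x|$. Since $u_0\ge0$, it is enough to prove that for $y\in\Omega\cap B_\ell$
\begin{equation}\label{eq:sol}
p(t,x,y)=\phi_v(y)\,\Gamma(t,x)\left(1+O\Big(\frac{(1+k)^2}{k^2t}\Big)\right).
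\end{equation}
Let $h:=\ell+2/k$. In the range of the theorem we have $h\le|x|/4$. The hyperplane $P=\{he+\eta':\eta'\perp e\}$ separates $x$ from $B_\ell$. Stopping the Brownian motion from $x$ when it reaches $P$, we get
\begin{equation}\label{eq:hit}
p(t,x,y)=\int_0^t\!\!\int_P\frac{|x|-h}{t-s}\,\Gamma(t-s,x-\eta)\,p(s,\eta,y)\d\eta\d s.
\end{equation}
For $z\cdot e<h$ we have $2ke^{kh}\int_PR_k^0(|\eta-z|)\d\eta=e^{v\cdot z}$. We combine this with \eqref{eq:phiv} and with the identity
\[
R_k(\eta,y)=R_k^0(|\eta-y|)-\mathbb E_y\big[e^{-k^2\sigma}R_k^0(|\eta-B_\sigma|);\,\sigma<\infty\big]
\]
to obtain $\phi_v(y)=2ke^{kh}\int_PR_k(\eta,y)\d\eta$. Hence
\[
\mathrm d\nu:=\frac{2ke^{kh}}{\phi_v(y)}\,e^{-k^2s}p(s,\eta,y)\d\eta\d s
\]
is a probability measure on $(0,\infty)\times P$. Completing the square in \eqref{eq:hit} gives $p(t,x,y)=\phi_v(y)\Gamma(t,x)\int W\d\nu$, where $W=0$ for $s\ge t$ and
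\[
W=\Big(1-\frac h{|x|}\Big)\Big(1-\frac st\Big)^{-1-\frac d2}\exp\Big(-\frac{(2ks-h)^2+|\eta'|^2}{4(t-s)}\Big)\qquad\text{for }s<t.
\]
If $t/2\le s<t$ then $2ks-h\ge|x|/4\ge\sqrt t/4$, so $W\le C$. Therefore, for all $s>0$,
\begin{equation}\label{eq:W}
|W-1|\le C\Big(\frac h{|x|}+\frac{s+k^2s^2+h^2+|\eta'|^2}t\Big).
\end{equation}

On $P$ we have $\delta(\eta)\ge2/k$, $k|\eta-y|\ge2$ and $|\eta'|-\ell\le|\eta-y|\le|\eta'|+2h$. By Lemma~\ref{lem:rough}(ii), \eqref{eq:qc} and \eqref{eq:G3}, for a small constant $c_2>0$,
\[
\int e^{k^2s/2+c_2k|\eta'|}\d\nu=\frac{\int_PR_{k/\sqrt2}(\eta,y)\,e^{c_2k|\eta'|}\d\eta}{\int_PR_k(\eta,y)\d\eta}\le e^{C(1+k)}.
\]
The factor $b_{1/k^2}(y)$ cancels in the quotient, so the bound is uniform up to $\p\Omega$. It implies that $\int(k^2s+k|\eta'|)^2\d\nu\le C(1+k)^2$. Since also $kh\le C(1+k)$, integrating \eqref{eq:W} against $\nu$ gives \eqref{eq:sol}.
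\end{proof}

\end{document}
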